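\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\begin{document}

\title{\bf Exact order of energy levels for the Schr\"odinger equation
with a position-dependent mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove a criterion for the relative position of the levels
$(n_r+1,l)$ and $(n_r,l+1)$ of the radial Schr\"odinger equation with
a position-dependent mass, and apply it to the Coulomb potential with
the mass $m_{\mathrm c}/(1+ar)^\lambda$, $\lambda\ne0$. The order of
levels found earlier from the first terms of the $\hbar$-expansion is
shown to hold for all $n_r$ if and only if $\lambda\le\lambda_l$. Here
$\lambda_l$ is a root of an explicit cubic equation and increases from
$\lambda_0=1+\sqrt{11/3}$ towards $4$. Above this threshold the order
of the high levels is inverted. We also disprove the inequality
conjectured by Kulikov and Shapoval for the level spacings.

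PACS number(s): 03.65.-w, 03.65.Ge, 03.65.Db
\end{abstract}

\section*{Introduction}

Carriers in graded crystals and semiconductor heterostructures are
commonly described by a Schr\"odinger equation with a
position-dependent mass (PDM) \cite{bastard,bendaniel,roos}. Few such
equations can be solved in closed form. It is therefore useful to have
rules that tell how the levels are arranged without computing them.

For a constant mass, the basic rule is due to Baumgartner, Grosse and
Martin \cite{bgm}. Let $E(n_r,l)$ be the level with radial and orbital
quantum numbers $n_r$ and $l$. If $\nabla^2V$ is positive (negative)
for all $r>0$, then $E(n_r+1,l)$ lies above (below) $E(n_r,l+1)$. The
proof combines factorization with a log-concavity property of the
ground state \cite{bgm,ashbaugh,grosse}. Factorized partners have also
been compared recently for Laplacians on positively curved spheres
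\cite{lin}. For a PDM, the comparison theorems of \cite{kulikov}
relate levels of different Hamiltonians, but they do not give the
order of levels within one spectrum.

The latter question was taken up by Kulikov and Shapoval \cite{ks} for
\begin{equation}\label{model}
H=-\frac{\hbar^2}{2}\nabla\frac1{m(r)}\nabla-\frac qr,\qquad
m(r)=\frac{m_{\mathrm c}}{(1+ar)^\lambda},\qquad q,a,m_{\mathrm c}>0 .
\end{equation}
From the first two terms of their $\hbar$-expansion they obtained
\begin{equation}\label{ksorder}
E(n_r+1,l)\lessgtr E(n_r,l+1)\quad\mbox{if}\quad\lambda\gtrless0 .
\end{equation}
Relying on the next term and on numerical tests, they also conjectured
that
\begin{equation}\label{ksconj}
\mathcal R=\frac{E(n_r-1,l+1)-E(n_r,l)}{E(n_r,l)-E(n_r+1,l-1)}>1 .
\end{equation}
The expansion is built for $l\to\infty$ at fixed $n_r$, and its
remainder was not estimated. To our knowledge, (\ref{ksorder}) has
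been known exactly only for the solvable case $\lambda=2$
\cite{quesne}.

The aim of this work is to find the exact range of validity of
(\ref{ksorder}). Let $\lambda_l$ be the unique root in $(2,4)$ of
\begin{equation}\label{cubic}
16(l+1)^2(4-\lambda)=3(\lambda-2)^2(\lambda+4),
\end{equation}
so that $\lambda_0=1+\sqrt{11/3}\approx2.915$, $\lambda_1\approx3.36$
and $\lambda_l\uparrow4$. We prove that, for all $q$, $a$,
$m_{\mathrm c}$ and $l$, and whenever the two levels exist,
\begin{align}
E(n_r+1,l)&>E(n_r,l+1)&&\mbox{for all $n_r$ if }\lambda<0,\label{main1}\\
E(n_r+1,l)&<E(n_r,l+1)&&\mbox{for all $n_r$ if }0<\lambda\le\lambda_l,\label{main2}\\
E(n_r+1,l)&>E(n_r,l+1)&&\mbox{for all large $n_r$ if }\lambda>\lambda_l.\label{main3}
\end{align}
Our main tool is an extension of the rule of \cite{bgm} to a general
PDM. We then show that the conjecture (\ref{ksconj}) is false, even at
$\lambda=1$, where the order (\ref{ksorder}) is correct.

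\section{Comparison technique}\label{sec1}

We use units with $\hbar=2m_{\mathrm c}=1$ and put
$f=(m_{\mathrm c}/m)^{1/2}$. Primes denote derivatives in $r$. The von
Roos Hamiltonian \cite{roos} with ambiguity parameters $\alpha,\gamma$
and potential $V$ can be written as
\[
H=-\nabla f^2\nabla+U,\qquad
U=V+\tfrac12(\alpha+\gamma)\nabla^2f^2+4\alpha\gamma f'^2 .
\]
In this section $f>0$ and $rU$ are arbitrary smooth functions on
$[0,\infty)$.

Let $R$ be the radial wave function. The substitution
$x=\int_0^rdr/f$, $\phi=rf^{1/2}R$ gives the operators
$H_l=-d^2/dx^2+Q_l$ in $L^2(0,X)$, where $X=\int_0^\infty dr/f$ and
\begin{equation}\label{Q}
Q_l=Q_0+l(l+1)\rho,\qquad \rho=\frac{f^2}{r^2},\qquad
Q_0=U+\frac{2ff'}r+\frac{ff''}2+\frac{f'^2}4 .
\end{equation}
We take their Friedrichs extensions from $C_0^\infty(0,X)$. By a level
we mean an eigenvalue below the essential spectrum of $H_l$. At the
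outer end we assume one of the following.
\begin{itemize}
\item[(A)] $X=\infty$, and for large $x$ the function $\rho$ is
bounded and $Q_0$ is bounded below.
\item[(B)] $X<\infty$, and $(X-x)^2Q_0$ and $(X-x)^2\rho$ have finite
limits at $X$, the first one positive.
\end{itemize}

Fix $l$, write $k=l+1$ and $E_0=E(0,l)$, and define
\begin{equation}\label{S}
P=Q_0+k^2\rho,\qquad T=\frac{r^2P'}f,\qquad
S=T'-\frac{2k^2f}{r^2}
=\Bigl(\frac{r^2Q_0'}f\Bigr)'+2k^2\Bigl(f''-\frac{f'}r\Bigr).
\end{equation}
The criterion is as follows. {\em If $S\not\equiv0$, then, whenever
the two levels exist,}
\begin{equation}\label{crit}
\begin{aligned}
E(n_r+1,l)&>E(n_r,l+1)&&\mbox{\em if $S\ge0$ for all $r>0$},\\
E(n_r+1,l)&<E(n_r,l+1)&&\mbox{\em if $S\le0$ for all $r>0$}.
\end{aligned}
\end{equation}
{\em In case {\rm(B)} the second inequality requires $S\le0$ only at
the points where}
\begin{equation}\label{refine}
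T^2>4k^2(P-E_0).
\end{equation}
For $f=1$ one has $S=r^2\nabla^2V$, so (\ref{crit}) reduces to the
rule of \cite{bgm}. Our proof follows the strategy used in that case
\cite{bgm,ashbaugh,grosse}.

Let $\phi>0$ be the normalized ground state of $H_l$ and
$W=-\phi_x/\phi$, so that $W_x=W^2-Q_l+E_0$. Put
\[
z=W_x-k\rho=W^2-(P-E_0),\qquad Z=\phi^2z=\phi_x^2-(P-E_0)\phi^2 ,
\]
and $Y=2kW-T$. Since $P_x=\rho T$, differentiation gives
\begin{equation}\label{system}
Z_x=\rho\phi^2\,Y,\qquad Y_x=2kz-fS .
\end{equation}
We first show that $z$ has the sign of $S$. Note that $z\equiv0$ would
force $S\equiv0$. Near the origin $\phi\propto x^k(1+O(x))$,
$\phi_x\propto kx^{k-1}(1+O(x))$ and $P=k^2/x^2+O(1/x)$, whence
$Z\to0$ there.

In case (B), $Q_l-E_0\ge\sigma(\sigma-1)/(X-x)^2$ near $X$ for some
$\sigma>1$. By comparison $\phi=O((X-x)^\sigma)$, and by convexity
$\phi_x=O((X-x)^{\sigma-1})$. So $Z\to0$ at $X$ as well. At a positive
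maximum of $Z$ we would have $Y=0$ and $Y_x\le0$. The second relation
gives $S>0$. The first gives $W=T/2k$, so that $z>0$ becomes
(\ref{refine}). Hence $z\le0$ under the stated assumption. In the same
way, a negative minimum of $Z$ requires $S<0$.

In case (A), let $S\le0$ and suppose that $Z>0$ somewhere. Then $Z>0$
and $Y>0$ at some point $x_1$, and by (\ref{system}) both functions
increase beyond $x_1$. Thus $W_x\ge c\phi^{-2}$ there, with $c>0$. The
Cauchy--Schwarz inequality gives
$\int_{x_1}^x\phi^{-2}dx\ge(x-x_1)^2$, so $W\to+\infty$ and
$\phi\to0$. For large $x$ we then have $(W^2)_x\ge c(\phi^{-2})_x$,
which yields $\phi_x^2\ge c-C\phi^2$. This is incompatible with
$\phi>0$ and $\phi_x<0$. If instead $S\ge0$ and $Z<0$ somewhere, the
same argument gives $W_x\le k\rho-c\phi^{-2}$ for large $x$. Then
$W\to-\infty$, which contradicts $\phi\in L^2$.

Now we factorize $H_l=A^*A+E_0$, where $A$ is the closure of $d/dx+W$
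on $C_0^\infty$. As $1/\phi\notin L^2$, the kernel of $A^*$ is
trivial. The partner $AA^*+E_0$ therefore has the spectrum of $H_l$
with $E_0$ removed \cite{deift}. On $C_0^\infty$ it acts as
\[
H_l+2W_x=H_{l+1}+2z .
\]
Moreover, $C_0^\infty$ is a core for $A^*$. Indeed, let $h$ be in the
domain of $A^*$, so that $(\phi h)_x=-\phi A^*h$. Near a finite
endpoint $\phi$ is monotone and $1/\phi$ is not square integrable.
Hence $\phi h\to0$, and $|h|$ is bounded by the integral of $|A^*h|$
from that endpoint. By Hardy's inequality, $h$ divided by the distance
to the endpoint is square integrable, so $h$ can be cut off there. At
an infinite endpoint any cutoffs with uniformly bounded derivatives
will do.

Thus the partner and $H_{l+1}$ are both Friedrichs extensions, and
they differ by the potential $2z$ of fixed sign. Test the smaller
operator on the span of the first $n_r+1$ eigenfunctions of the larger
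one. By Fatou's lemma its form on a function $h$ from this span is
lower by at least $2\int|z|h^2dx$. This gain is positive for the last
eigenfunction, whose zeros are isolated. The min-max principle
\cite{reed} now gives the strict inequalities (\ref{crit}).

The criterion has one more freedom, which we shall need. Fix an energy
$E$ and put $\chi=rfR$. The squared norm is $\int\chi^2f^{-2}dr$, and
the form of $H_l-E$ is
\begin{equation}\label{form}
\int_0^\infty\Bigl[\chi'^2+\Bigl(\frac{l(l+1)}{r^2}+\mathcal V\Bigr)\chi^2\Bigr]dr,
\qquad \mathcal V=\frac{(rf)''}{rf}+\frac{U-E}{f^2}.
\end{equation}
Let $F$ be smooth, with $F/f$ between two positive constants. The same
form with the squared norm $\int\chi^2F^{-2}dr$ defines an auxiliary
PDM problem, in which $f$ is replaced by $F$ and $Q_0$ by
$F^2\mathcal V-FF''/2+F'^2/4$. The two norms are equivalent, so by
min-max the auxiliary levels have the signs of $E(n_r,l)-E$. The
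function (\ref{S}) of the auxiliary problem is
\begin{equation}\label{SF}
S[F]=\Bigl[r^2\Bigl(2\mathcal VF'+\mathcal V'F-\frac{F'''}2\Bigr)\Bigr]'
+2k^2\Bigl(F''-\frac{F'}r\Bigr).
\end{equation}
It is linear in $F$, and $S[f]=S$.

\section{Order of energy levels}\label{sec2}

Let us turn to the Hamiltonian (\ref{model}). By rescaling $r$ we set
$a=1$, so that $q$ stands for $q/a$. We write
\[
p=\lambda/2,\qquad t=1+r,\qquad y=r/t\in(0,1),\qquad u=qt^{1-2p}.
\]
Then $f=t^p$ and $Q_0=2pt^{2p-1}/r+\frac14p(3p-2)t^{2p-2}-q/r$.
Condition (A) holds for $p\le1$. For $p>1$ we have
$X-x=t^{1-p}/(p-1)$, and condition (B) holds because
\begin{equation}\label{nu}
(X-x)^2Q_l\to\nu_l^2-\tfrac14,\qquad
\nu_l=\frac{\sqrt{4l(l+1)+(\lambda+1)^2}}{\lambda-2}>1 .
\end{equation}

The definitions (\ref{S}) give
\begin{align}
P&=t^{2p-2}\Bigl[\frac{k^2}{y^2}+\frac{2p-u}y+\frac14p(3p-2)\Bigr],\label{P}\\
T&=t^{p-1}\Bigl[u+2k^2\Bigl(p-\frac1y\Bigr)-2p+2p(2p-1)y
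+\frac12p(3p-2)(p-1)y^2\Bigr],\label{T}\\
S&=-p\,t^{p-2}\,[B(y)+u],\label{SB}
\end{align}
where
\begin{equation}\label{B}
B(y)=2k^2\Bigl(\frac1y+1-p\Bigr)-2p-(7p^2-15p+6)y
-\frac12(3p-2)(p-1)(p-3)y^2 .
\end{equation}
Since $u>0$, the order (\ref{ksorder}) follows from (\ref{crit})
whenever $B\ge0$ on $(0,1)$. Observe that
\begin{equation}\label{B1}
B(1)=2k^2(2-p)-\tfrac32(p-1)^2(p+2).
\end{equation}
For $p>0$ this quantity has the sign of $p_l-p$, where
$p_l=\lambda_l/2$. For $p\ge1$ this is seen from monotonicity and
(\ref{cubic}), and for $p\le1$ from $(p-1)^2(p+2)\le2-p$.

First let $p<0$. The last two terms of (\ref{B}) are $-b_1y+b_2y^2$,
with $b_2>0$ and
\begin{align*}
b_1^2&=49|p|^4+210|p|^3+309|p|^2+180|p|+36,\\
4b_2(9|p|+3)&=54|p|^4+270|p|^3+390|p|^2+210|p|+36 .
\end{align*}
Their sum is thus at least $-b_1^2/4b_2\ge-9|p|-3$, and
\begin{equation}\label{Bneg}
B(y)\ge2k^2\Bigl(\frac1y+1+|p|\Bigr)-7|p|-3 .
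\end{equation}
This is positive for $k\ge2$, which proves (\ref{main1}) for $l\ge1$.

Now let $0<p\le p_l$. The function $dB/dy+2k^2/y^2$ is linear in $y$
and takes the values $-7p^2+15p-6$ and $p(2-p)(3p-1)$ at $y=0$ and
$y=1$. Both values are at most $5$ for $0<p<2$ and at most $2$ for
$0<p\le1$. So if $k\ge2$ or $p\le1$, the function $B$ decreases and
$B(y)\ge B(1)\ge0$.

For $k=1$ and $p\ge1$ we have
\begin{equation}\label{dBdp}
\frac{\partial B}{\partial p}=-4+(15-14p)y-\frac12(9p^2-28p+17)y^2
\le-4+1+\frac52<0 .
\end{equation}
At $p=1.45$ the tangent bound $2/y\ge4.4-2.42y$ gives
\[
B\ge\frac2y-3.8+1.0325y+0.8195y^2\ge0.6-1.3875y+0.8195y^2>0,
\]
the discriminant being negative. Hence $B>0$ for $1\le p\le1.45$.

Thus (\ref{main1}) and (\ref{main2}) are proved, except for $l=0$ with
$p<0$ or $1.45<p\le p_0$. The Coulomb potential entered only through
the sign of $(r^2V'/f)'$. For $l\ge1$, therefore, (\ref{main1})
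extends to any potential for which $r^2V'/f$ is nondecreasing, and
(\ref{main2}) to any for which it is nonincreasing, provided $rV$ is
smooth and $V$ is bounded at infinity. The Yukawa potential is an
example of the second kind.

\section{Levels with zero orbital momentum}\label{sec3}

In the two remaining cases $S$ may change sign, and further arguments
are needed. Throughout this section $k=1$.

\subsection{Decreasing mass near the threshold}

Let $1.45<p\le p_0=(3+\sqrt{33})/6=1.4574\ldots$ Using (\ref{dBdp})
and $p_0^2=p_0+2/3$, we find
\begin{equation}\label{Bp0}
B\ge B\big|_{p=p_0}
=(1-y)\Bigl[\frac2y-(4p_0-4)-\Bigl(\frac{20}3-4p_0\Bigr)y\Bigr].
\end{equation}
The bracket decreases in $y$, is positive at $y=3/4$, and equals
$-2/3$ at $y=1$.

Suppose first that $E(0,0)\le0$. At a point where $S>0$, formulas
(\ref{SB}) and (\ref{Bp0}) give $y>3/4$ and $0<u<1-y$. Put
$\Pi=1+\frac34p(p+2)$. Compare the brackets in (\ref{P}) and (\ref{T})
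with their values at $y=1$, $u=0$, which are $\Pi$ and $2(p-1)\Pi$.
This yields
\[
P>t^{2p-2}\,\Pi,\qquad 0<T<2(p-1)\,t^{p-1}\,\Pi .
\]
Also $1-(p-1)^2\Pi=pB(1)/2\ge0$. Hence $T^2<4P\le4(P-E_0)$, so
(\ref{refine}) fails at every point where $S>0$. The refined criterion
gives (\ref{main2}).

Suppose now that $E(0,0)>0$. We apply (\ref{SF}) with $E=E(n_r,1)>0$
and
\[
F=t^p+\frac{p}{E\delta}\,t^s,\qquad \delta=3-2p>0,\qquad
s=p-\delta=3p-3 .
\]
Here $\mathcal V=2p/(rt)+p(p-1)/t^2-(q/r+E)t^{-2p}$. The auxiliary
problem satisfies (B) with the same limits as the original one, because
$F$ and its derivatives are asymptotic to those of $t^p$ and
$t^2\mathcal V\to p(p+1)$. Differentiation gives
\begin{align*}
S[t^s]={}&-t^{s-2}\tilde B(y)
-qt^{p-4}\bigl[(3-p)(1+2\delta y)-2\delta(1-y)\bigr]\\
&+2E\delta\,t^{p-2}\,y(1-y)\bigl[2-(4-p)y\bigr],\\
\tilde B(y)={}&\frac{2s}y-2s(s+p-1)+\bigl[2p(2s-1)(2-s)-2c\bigr]y+c(3-s)y^2,
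\end{align*}
with $c=(s-1)[2p(p-1)+s(2-s)/2]$. The term with $q$ is negative, since
$2\delta<3-p$. We have $1.45<p<1.46$, $1.35<s<1.38$ and $0.6<c<0.7$.
Together with $1/y\ge2-y$, these bounds give
\[
\tilde B>\frac{2.7}y-5.08+1.65y+0.97y^2\ge0.32-1.05y+0.97y^2>0 .
\]
By linearity and (\ref{SB}),
\[
S[F]<-p\,t^{p-2}\bigl\{B-2y(1-y)[2-(4-p)y]\bigr\}.
\]
The expression in braces decreases with $p$. By (\ref{Bp0}) and
$2/y\ge5-3.125y$, its value at $p_0$ is at least
\[
(1-y)\Bigl(\frac2y-1.83-4.837y+5.085y^2\Bigr)
\ge(1-y)(3.17-7.962y+5.085y^2)>0 .
\]
Thus $S[F]<0$. The auxiliary level $(n_r,1)$ is zero, so by
(\ref{crit}) the auxiliary level $(n_r+1,0)$ is negative. This means
$E(n_r+1,0)<E$, and the proof of (\ref{main2}) is complete.

\subsection{Increasing mass}

Let $\mu=-\lambda>0$, $w=f^2=t^{-\mu}$ and $\eta=-rw'/w=\mu y$. Since
$Q_l\to0$ at infinity, the levels are negative and the eigenfunctions
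decay exponentially. Let $R$ be the radial function of the level
$E=E(n_r+1,0)$. We introduce the turning point $b=q/|E|$ and put
$v=1/b$, $\xi=r/b$. A subscript $b$ denotes the value at $r=b$. The
radial equation reads
\begin{equation}\label{J}
J'=-G'R,\qquad J=r^2wR',\qquad G=G_b\,\xi^2(3-2\xi),\qquad G_b=|E|b^3/6 .
\end{equation}
For $r\ge b$ it gives
\begin{equation}\label{tail}
-J(r)R(r)=\int_r^\infty\bigl(r^2wR'^2+|G'|R^2\bigr)dr>0 .
\end{equation}
So all $n_r+1$ nodes of $R$ lie in $(0,b)$, and we may take $R_b>0$,
$J_b<0$. We shall use the criterion (\ref{crit}) when $b$ is small and
trial functions when $b$ is large.

On the ball bounded by the first node we have $w\ge w_b$. The hydrogen
ground-state bound then gives $|E|\le q^2/4w_b$, that is,
$q\ge4vw_b$. By convexity,
$w_bt^{1+\mu}\ge1-\mu b+(1+\mu)r$. Inserting these bounds into
(\ref{Bneg}), we get
\begin{align*}
B+u&\ge\frac2r+1-\frac52\mu+qt^{1+\mu}
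\ge\frac2r+4v(1+\mu)r+4v+1-\frac{13}2\mu\\
&\ge4\sqrt{2v(1+\mu)}+4v+1-\frac{13}2\mu .
\end{align*}
The first bound is positive if $\mu\le0.4$. If $\mu>0.4$ and
$v\ge\frac43(\mu-0.35)$, then $v\ge\mu/6$, the square-root term
exceeds $2.3(\mu+1/3)$, and the last bound exceeds $1.1\mu-0.1>0$. If
$\mu>4$ and $v\ge\mu-1$, the square-root term exceeds $4\mu$ and the
last bound exceeds $\frac32\mu-3>0$. In these cases $S>0$ and
(\ref{main1}) follows. There remain the cases
\[
\mbox{(a)}\quad \tfrac34v+0.35<\mu\le4,\qquad\qquad
\mbox{(b)}\quad \eta_b=\frac{\mu}{1+v}>1 .
\]

On $(0,b]$ define $\psi=R+J/G$. From (\ref{J}) we have $\psi=O(r)$ at
the origin, $\psi'=R'-G'\psi/G$, and
\begin{equation}\label{psi}
-(r^2w\psi')'+\Omega\psi=G'\psi,\qquad
\Omega=wg^2-(rwg)',\qquad g=\frac{rG'}G=\frac{6(1-\xi)}{3-2\xi}.
\end{equation}
This is the $l=1$ equation with $\Omega$ in place of $2w$. As
$rg'=-(g-2)(g-3)$, the difference is
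\begin{gather*}
\Omega-2w=w\bigl[2(g-1)(g-2)+\eta g\bigr]
=\frac{6\xi(1-\xi)w}{3-2\xi}\Bigl(\frac\mu{v+\xi}-\Gamma\Bigr),\\
\Gamma=\frac{2(3-4\xi)}{3(3-2\xi)(1-\xi)} .
\end{gather*}
For $0<\xi<1$ we have $\Gamma<3/4$, because $18\xi^2-13\xi+3>0$. We
also have $\xi\Gamma=6-2g-4/g\le6-4\sqrt2<0.35$.

We claim that, for some constant $\kappa\ge0$,
\begin{align}
\Omega-2w&>6\kappa w_b\,\xi(1-\xi)=\kappa w_b\,bG'/G_b&&(0<\xi<1),\label{in}\\
\xi(\eta-4)w&\le3\kappa w_b&&(\xi\ge1).\label{out}
\end{align}
In case (a) both hold with $\kappa=0$. In case (b) take
$\kappa=\frac23(\eta_b-\frac34)$. For $\xi<1$ we have
$\mu/(v+\xi)>\eta_b$, and convexity of $w$ gives
$w/w_b\ge2-\xi\ge\frac23(3-2\xi)$. This proves (\ref{in}). For
$\xi\ge1$ the function $rwe^\eta/\eta$ decreases, its logarithmic
derivative being $-(\eta-1)/t$. So $\xi w/w_b\le(1+d)e^{-d}\le1$,
where $d=\eta-\eta_b\ge0$. Only $\eta>4$ needs to be considered, and
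then
\[
\xi(\eta-4)\frac w{w_b}\le\eta_b-1+(d-3)(1+d)e^{-d}
\le\eta_b-1+9e^{-3}<3\kappa .
\]
This proves (\ref{out}).

By min-max, it now suffices to find $n_r+1$ functions supported on
non-overlapping intervals, on each of which the form of $H_1-E$,
\[
I[h]=\int\bigl(r^2wh'^2+2wh^2-G'h^2\bigr)dr,
\]
is negative. At the nodes of $R$ the function $\psi=J/G$ alternates in
sign, and it is positive at the last node. Choose one zero of $\psi$
between each two successive nodes. Together with the origin, these
zeros bound $n_r$ intervals. On each of them (\ref{psi}) and
(\ref{in}) give $I[\psi]=-\int(\Omega-2w)\psi^2dr<0$. Let $r_*$ be the
last chosen zero, with $r_*=0$ if $n_r=0$. If $\psi$ vanishes again in
$(r_*,b]$, we have one more such interval and are done.

Otherwise $\psi_b=\theta R_b$ with $0<\theta<1$, since
$(1-\theta)R_b=-J_b/G_b>0$. Let $h$ equal $\psi$ on $(r_*,b)$ and
$\theta R$ on $(b,\infty)$. As $G'_b=0$, we have $r^2w\psi'=J_b$ at
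$r=b$, and integration by parts yields
\begin{equation}\label{Ih}
I[h]=-\int_{r_*}^b(\Omega-2w)\psi^2dr-\theta\,\frac{J_b^2}{G_b}
+2\theta^2\int_b^\infty wR^2dr .
\end{equation}
To estimate the first term, note that $\Omega>0$, (\ref{psi}) and
(\ref{tail}) imply
\[
\int_{r_*}^bG'\psi^2dr\ge-\theta J_bR_b\ge\theta\int_b^\infty|G'|R^2dr .
\]
Hence, by (\ref{in}),
\[
\int_{r_*}^b(\Omega-2w)\psi^2dr>6\theta\kappa w_b\int_b^\infty\xi(\xi-1)R^2dr .
\]
For the second term we integrate the identity
$(J^2)'=r^2w|G'|(R^2)'$, valid for $r>b$, and obtain
\[
J_b^2=\int_b^\infty\bigl(r^2w|G'|\bigr)'R^2dr
=6G_b\int_b^\infty w\xi^2\bigl[1-(\xi-1)(\eta-4)\bigr]R^2dr .
\]
Keeping only one third of the second term in (\ref{Ih}) and using
$\theta<1$, we arrive at
\[
\frac{I[h]}{2\theta}<\int_b^\infty\Bigl\{w(1-\xi^2)
+\xi(\xi-1)\bigl[\xi(\eta-4)w-3\kappa w_b\bigr]\Bigr\}R^2dr<0
\]
by (\ref{out}). Thus $E(n_r,1)<E$, and the proof of (\ref{main1}) is
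complete.

\section{Highly excited levels and their spacings}\label{sec4}

Let $\lambda>2$ and $\omega=\pi/2X$. For $\sigma,\tau>0$, the
Friedrichs operator on $(0,X)$ with the P\"oschl--Teller potential
\[
Q_{\sigma,\tau}=\omega^2\Bigl[\frac{\sigma^2-1/4}{\sin^2\omega x}
+\frac{\tau^2-1/4}{\cos^2\omega x}\Bigr]
\]
has the eigenvalues $\omega^2(2n_r+\sigma+\tau+1)^2$ \cite{pt}. Take
$\sigma=l+1/2$ and $\tau=\nu_l$. By (\ref{nu}) and the behaviour of
$Q_l$ at the origin, for every small $\varepsilon>0$ there is a
constant $C$ such that
\[
Q_{\sigma-\varepsilon,\tau-\varepsilon}-C\le Q_l\le
Q_{\sigma+\varepsilon,\tau+\varepsilon}+C .
\]
The min-max principle gives
$\sqrt{E(n_r,l)}=\omega(2n_r+l+\nu_l+3/2)+o(1)$ as $n_r\to\infty$.
Consequently
\begin{equation}\label{split}
E(n_r,l+1)-E(n_r+1,l)=4\omega^2n_r\,[D_l+o(1)],\qquad
D_l=\nu_{l+1}-\nu_l-1 .
\end{equation}

With $\zeta=(p-1)^2$, formulas (\ref{nu}) and (\ref{B1}) give
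\[
\zeta\bigl[\nu_{l+1}^2-(\nu_l+1)^2\bigr]=2k-\zeta-2\zeta\nu_l,\qquad
(2k-\zeta)^2-4\zeta^2\nu_l^2=2pB(1).
\]
Since $2k-\zeta+2\zeta\nu_l>0$, the number $D_l$ has the sign of
$B(1)$, that is, of $\lambda_l-\lambda$. This proves (\ref{main3}).
The inversion thus begins exactly where the criterion of
Section~\ref{sec1} ceases to apply at infinity.

Let us now examine the ratio (\ref{ksconj}), with $l\ge1$. By
(\ref{split}),
\begin{equation}\label{Rlim}
\lim_{n_r\to\infty}\mathcal R=\frac{D_l}{D_{l-1}}
\qquad(\lambda>2,\ \lambda\ne\lambda_{l-1}).
\end{equation}
The function $\nu_l=[(2l+1)^2+\lambda(\lambda+2)]^{1/2}/(\lambda-2)$
is strictly convex in $l$, so $D_l>D_{l-1}$. Hence the conjecture
holds for large $n_r$ if $2<\lambda<\lambda_{l-1}$, and fails for
large $n_r$ if $\lambda>\lambda_{l-1}$. For instance, $\lambda=3$ is
among the values tabulated in \cite{ks}. There $D_0=2\sqrt6-5<0$ and
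$D_1=2\sqrt{10}-2\sqrt6-1>0$, so for $l=1$ the ratio even becomes
negative.

The conjecture also fails in a case with no inversion. Let $\lambda=1$
and $q>(l+1)(l+2)+1$. Then $x=2(\sqrt t-1)$, and for $j\le l+1$
\[
x^2Q_j\to-\tfrac14-\omega_j^2\quad(x\to\infty),\qquad
\omega_j=2\sqrt{q-j(j+1)-1}>0 .
\]
For such an inverse-square tail, the number of levels below $E<0$ is
\begin{equation}\label{count}
N_j(E)=\Bigl(\frac{\omega_j}{2\pi}+o(1)\Bigr)\ln\frac1{|E|},\qquad E\uparrow0 .
\end{equation}
This is the asymptotic law of Kirsch and Simon \cite{kirsch}, and in
our case it follows directly from Sturm's theorems. Indeed, $N_j(E)$
is the number of zeros of the regular solution $\phi$. In the variable
$\ln x$, the function $\phi/\sqrt x$ obeys an oscillator equation with
squared frequency $\omega_j^2-|E|x^2+o(1)$, where the last term is
independent of $E$ and vanishes as $x\to\infty$. The number of zeros
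in any fixed interval $(0,x_0]$ is bounded uniformly in $E<0$, and
there is at most one zero beyond $x=C|E|^{-1/2}$ for a large constant
$C$. Comparison with the frequencies $\omega_j\pm\varepsilon$ in
between gives (\ref{count}).

It follows that $\ln|E(n_r,j)|=-(2\pi/\omega_j+o(1))\,n_r$. Since
$\omega_{l-1}>\omega_l$, the quotient $|E(n_r+1,l-1)|/|E(n_r,l)|$
grows exponentially. Using (\ref{main2}) and $E(n_r-1,l+1)<0$, we
conclude that
\begin{equation}\label{Rzero}
0<\mathcal R<\frac{|E(n_r,l)|}{|E(n_r+1,l-1)|-|E(n_r,l)|}\to0
\qquad(n_r\to\infty).
\end{equation}
Thus for $\lambda=1$ the ratio has no positive lower bound. The
original coupling enters only through the condition
$q/a>(l+1)(l+2)+1$, so this happens however slowly the mass varies.

\section*{Conclusion}

We have extended the Baumgartner--Grosse--Martin rule to the radial
Schr\"odinger equation with a PDM and arbitrary ambiguity parameters.
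The resulting criterion (\ref{crit}) concerns the exact eigenvalues
and involves no small parameter.

For the Coulomb problem (\ref{model}), the inequalities
(\ref{main1})--(\ref{main3}) give the complete range of $\lambda$ in
which the order (\ref{ksorder}) holds for all $n_r$. In particular,
for $\lambda\ne0$ it holds throughout the spectrum if and only if
$\lambda\le1+\sqrt{11/3}$. The threshold does not depend on the
coupling. It is set by the levels with $n_r\to\infty$ at fixed $l$,
which lie outside the regime of the $\hbar$-expansion.

The spacing conjecture (\ref{ksconj}) is refuted by (\ref{Rlim}) and
(\ref{Rzero}). We have not determined all the values of $\lambda$ for
which it is true, and the case $\lambda<0$, in particular, remains
open.

\end{document}
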